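\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\MM{\mathscr M}
\def\HH{\mathscr H}
\def\CC{\mathscr C}
\def\PP{\mathscr P}
\def\ov{\overline}
\def\hg{\hat g}
\def\lam{\lambda_\Q}

\title{Polynomial molecules and tails of rational laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Zeng proved that each molecule of the polynomial connectedness locus contains exactly one primitive hyperbolic component, and they described its geometrically finite maps by maximal Fatou chains. We give a shorter proof that needs neither a Thurston-type realization theorem nor the theory of pinching and plumbing. It uses one invariant, the rational lamination with the angles of small period discarded, and deformations along algebraic curves of polynomials. The disjointness of molecules follows as well.
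\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let $\PP_d$ be the space of monic centered polynomials of degree $d$. For $f\in\PP_d$ we write $K_f$ for the filled Julia set and $J_f$ for the Julia set. The maps with $J_f$ connected form the \emph{connectedness locus} $\CC_d$. A map in $\CC_d$ is \emph{geometrically finite} if its critical points in the Julia set are preperiodic. It is \emph{subhyperbolic} if, in addition, it has no parabolic cycle, and \emph{hyperbolic} if all its critical points tend to attracting cycles.

The components of the set of hyperbolic maps in $\CC_d$ are the \emph{bounded hyperbolic components}. Each contains exactly one postcritically finite map, its \emph{center} \cite{Mc,M2}. A component is \emph{primitive} if, for its maps, distinct bounded Fatou domains have disjoint closures.

\begin{definition}
Two bounded hyperbolic components are \emph{adjacent} if their closures meet. A \emph{molecule} is the closure of the union of all components that can be reached from a given one by finitely many adjacencies.
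\end{definition}

For $f\in\CC_d$ and $\theta\in\R/\Z$, let $R_f(\theta)$ be the external ray of angle $\theta$, and $\pi_f(\theta)$ its landing point when it has one. The \emph{rational lamination} of $f$ is
\[
\lam(f)=\{(\alpha,\beta)\in(\Q/\Z)^2:\ \pi_f(\alpha)=\pi_f(\beta)\}.
\]
Two distinct rays with a common landing point form, together with this point, a \emph{ray pair}.

Let $f_0$ be a center, let $U$ be a bounded Fatou domain of $f_0$, and put $\Theta_U=\pi_{f_0}^{-1}(\partial U)$. For $g\in\CC_d$ with $\lam(f_0)\subseteq\lam(g)$, set
\begin{equation}\label{eq:K}
K_{g,U}=K_g\cap\bigcap_{(\alpha,\beta)\in\lam(f_0),\ \alpha\ne\beta}\ov{S_g(\alpha,\beta)}.
\end{equation}
Here $S_g(\alpha,\beta)$ is the side of the ray pair $\ov{R_g(\alpha)\cup R_g(\beta)}$ that contains the rays $R_g(\theta)$ with $\theta\in\Theta_U$ and $\pi_{f_0}(\theta)\ne\pi_{f_0}(\alpha)$.

Our purpose is to give a simpler proof of the following theorem of Gao and Zeng \cite{GZ}.

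\begin{thmA}
A molecule $\MM$ contains exactly one primitive hyperbolic component. Its center $f_0$ satisfies $\lam(f_0)\subseteq\lam(g)$ for all $g\in\MM$. A geometrically finite $g\in\CC_d$ belongs to $\MM$ if and only if
\begin{enumerate}
\item $\lam(f_0)\subseteq\lam(g)$, and
\item $K_{g,U}$ is a maximal Fatou chain of $g$ for each bounded Fatou domain $U$ of $f_0$.
\end{enumerate}
Under {\rm(1)}, the set $K_{g,U}$ is a maximal Fatou chain if and only if it has at most countably many cut points.
\end{thmA}

Maximal Fatou chains are recalled in Section \ref{sec:chain}. Two further statements of \cite{GZ} will take only a few more lines.

\begin{corollary}\label{cor:crit}
A geometrically finite map in $\CC_d$ belongs to some molecule exactly when its maximal Fatou chains cover its critical points.
\end{corollary}

\begin{thmB}
Two molecules that meet are equal.
\end{thmB}

The \emph{period} of a rational angle, or of a preperiodic point, will mean the period of the cycle into which it falls; on angles the map is $\sigma(\theta)=d\theta$. Let $\lambda_N(f)$ be the set of pairs in $\lam(f)$ whose angles have period greater than $N$. We say that $f,g\in\CC_d$ have the \emph{same tail}, and write $f\approx g$, if
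\[
\lambda_N(f)=\lambda_N(g)\quad\text{for some }N.
\]
Our proof of Theorem A shows that \emph{a geometrically finite $g$ belongs to $\MM$ if and only if $g\approx f_0$}.

\medskip

The closest earlier works are \cite{LP} and \cite{GZ}. Luo and Park \cite{LP} characterized the postcritically finite maps in an extended version of the main molecule, built from relative hyperbolic components. Gao and Zeng first prove Theorem A for extended molecules, using the pinching and plumbing theorems of Cui and Tan \cite{CT}, and then show that extended molecules are molecules. Both steps depend on their dynamical perturbation theorem. For that theorem a polynomial is modified by topological surgery, obstructions are excluded, the realized polynomials are shown to converge, and the Fatou chains are tracked through the construction.

We keep two aims of their proof: to descend to a primitive component, and to approximate by hyperbolic maps. We reach them by the following means, without relative hyperbolic components.

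\smallskip
$\bullet$ To move a critical point into the Fatou set, we slide its critical value along an arc while the other critical relations are held fixed. Rouch\'e's theorem gives a \emph{connected} set of such parameters, on which all rays of large period are stable. Hence the tail does not change, and there is nothing to realize or to track.

\smallskip
$\bullet$ To leave a non-primitive component, we follow an explicit real family of Blaschke products to its boundary. The open mapping theorem and Vitali's theorem then give an adjacent component with fewer attracting periodic points.

\smallskip
$\bullet$ Maximal Fatou chains are recovered from the tail by Sierpi\'nski's theorem on continua.
\smallskip

The use of rays of large period and of horseshoes of ray pairs comes from \cite{GZ}, and the dichotomy for arcs in Section \ref{sec:chain} is a form of one in \cite{LP}. We prove the versions we need. Other borrowed ideas are credited where they occur. Besides textbook material, we use classical results of Douady and Hubbard, Kiwi's theorem that rational laminations are closed, the Blaschke model of a hyperbolic component, and the fact that a center is determined by its lamination. We do not address \cite[Theorem C]{GZ}, which concerns the closure of a single component.

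Sections \ref{sec:chain} and \ref{sec:tail} contain the combinatorics. Section \ref{sec:pert} gives the approximation by hyperbolic maps, and Section \ref{sec:red} the descent to a primitive component. The theorems are proved in Section \ref{sec:proof}.

\section{Fatou chains and thin arcs}\label{sec:chain}

In this section $g\in\CC_d$ is geometrically finite, $K=K_g$ and $J=J_g$. Then $K$ is locally connected \cite{DH,TY}. So $\pi_g:\R/\Z\to J$ is a continuous surjection, and the bounded Fatou domains are Jordan domains.

\subsection{Regulated arcs and Hubbard trees}
The return map of a periodic bounded Fatou domain is a Blaschke product whose Julia set is the circle. On the circle it is topologically conjugate to a power map, and in the attracting case the conjugacy extends to a collar. By pulling back, we get a homeomorphism $\varphi_W:\ov W\to\ov\D$ for each bounded Fatou domain $W$, such that the equation
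\[
\varphi_{g(W)}\circ g=(\varphi_W)^{d_W},\qquad d_W=\deg g|_W,
\]
holds on $\partial W$. It holds on a collar of $\partial W$ if $W$ lies in an attracting basin, and on all of $W$ if $W$ is neither periodic nor critical.

Define $\hg$ by this equation on every $W$, and put $\hg=g$ elsewhere. Then $\hg$ is a postcritically finite branched covering. Its critical points are those of $g$ in $J$ and the \emph{origins} $\varphi_W^{-1}(0)$ of the critical domains. If $g$ is subhyperbolic, then $\hg=g$ outside a compact subset of $\operatorname{int}K$.

An arc in $K$ is \emph{regulated} if it meets each $\ov W$ within two radii of the chart $\varphi_W$. We use the following standard facts \cite[Expos\'es II and IV]{DH}, whose proofs are topological.
\begin{enumerate}
\item[(R1)] Points $x,y\in K$ are joined by a unique regulated arc $[x,y]$. A point $z\in J$ lies in its interior $(x,y)$ if and only if $z$ separates $x$ from $y$ in $K$, and if and only if a ray pair landing at $z$ separates them in $\C$.
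\item[(R2)] If $(x,y)$ contains no critical point of $\hg$, then $\hg:[x,y]\to[\hg(x),\hg(y)]$ is a homeomorphism.
\end{enumerate}

Let $T$ be the finite regulated tree spanned by the critical points of $\hg$, their orbits, and the fixed point $\pi_g(0)$. Its vertex set $V$ consists of these points, the branch points of $T$, and the finitely many points of $T$ on boundaries of periodic bounded Fatou domains. Both $T$ and $V$ are forward invariant. The trees $T_n=\hg^{-n}(T)$, with vertex sets $V_n=\hg^{-n}(V)$, increase with $n$, and $\hg^n$ maps each edge of $T_n$ homeomorphically onto an edge of $T$. The set $V_\infty=\bigcup V_n$ consists of all origins and a dense subset of $J$.

\begin{lemma}\label{lem:dense}
{\rm(1)} If $x\ne y$ belong to $J$, then $(x,y)$ meets $V_\infty$.

{\rm(2)} Let $z\in J\setminus V_\infty$ lie in an open regulated arc $I$. Then exactly two rays land at $z$, and for large $n$ some edge of $T_n$ contains $z$ and is contained in $I$.
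\end{lemma}

\begin{proof}
(1) If $(x,y)$ meets a Fatou domain, it contains its origin. Otherwise take $x'\ne y'$ in $(x,y)$. The three components of $K\setminus\{x',y'\}$ containing $x$, $y$ and $(x',y')$ are open in $K$ and meet $J$. For large $n$, pick a point of $V_n$ in each. In $T_n$, the third point is joined to the arc between the first two at a point of $(x',y')$, and this point is a vertex.

(2) Every component of $K\setminus\{z\}$ meets $V_\infty$. Hence $z\in T_n$ for large $n$, and three rays at $z$ would make it a branch point. The orbit of $z$ enters $T$ and avoids $V$, so $z$ is not on the boundary of a bounded Fatou domain. Thus $J\cap I$ accumulates at $z$ from both sides. By (1), so does $V_\infty\cap I$.
\end{proof}

\subsection{Thin arcs and horseshoes}
A regulated arc is \emph{thin} if it meets $J$ in an at most countable set. An edge $e$ of $T$ is a \emph{horseshoe} if, for some $m$, it contains two edges of $T_m$ that $\hg^m$ maps onto $e$.

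Let $e$ be a horseshoe. After replacing $m$ by a multiple, we find four pairwise disjoint such edges $e_1,\dots,e_4$, in this order, in the interior of $e$. The set
\begin{equation}\label{eq:X}
X=\{z:\ \hg^{km}(z)\in e_1\cup\dots\cup e_4\ \text{ for all }k\ge0\}
\end{equation}
avoids $V_\infty$. It lies in $J$, because an edge meeting a periodic Fatou domain is a radius, on which $\hg^m$ is injective. Every sequence of the four symbols is realized by a point of $X$, and every periodic sequence by a periodic point. So $X$ is uncountable, and each $X\cap e_i$ contains periodic points of arbitrarily large period.

\begin{lemma}\label{lem:dich}
There is a finite forward invariant set $E$ with $V\cap J\subseteq E\subseteq J$ such that the following holds for all $x,y\in K$.
\begin{enumerate}
\item If $[x,y]$ is thin, every point of $(x,y)\cap J$ is eventually mapped into $E$.
\item If $[x,y]$ is not thin, then $(x,y)$ contains an edge of some $T_n$ that $\hg^n$ maps onto a horseshoe. In particular, $(x,y)\cap J$ contains preperiodic points of arbitrarily large period.
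\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{path} is a sequence of edges of $T$, each contained in the image of the previous one. The itinerary of a point of $T\setminus V_\infty$ is a path. Distinct points of $J$ have distinct itineraries, by (R2) and Lemma \ref{lem:dense}(1).

Paths of $m$ steps from $e$ to $e$ correspond to the edges of $T_m$ in $e$ that $\hg^m$ maps onto $e$. If $e$ has two different first-return paths, their concatenations in the two orders show that $e$ is a horseshoe. So if $e$ is not a horseshoe, at most one point of $(e\cap J)\setminus V_\infty$ returns to $e$ infinitely often, and this point is periodic. Let $E$ be the union of $V\cap J$ with the orbits of these points.

Suppose that the orbit of $z\in(x,y)\cap J$ avoids $E$. By Lemma \ref{lem:dense}(2), for large $n$ the point $z$ lies in an edge of $T_n$ contained in $(x,y)$. Its orbit visits some edge of $T$ infinitely often, and by the choice of $E$ this edge is a horseshoe. Hence the conclusion of (2) holds, and $[x,y]$ is not thin. This proves (1). It also proves (2), since only countably many points are eventually mapped into $E$.
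\end{proof}

\subsection{Maximal Fatou chains}
We recall the definition from \cite{GZ}, which goes back to \cite{CGZ,DHS}. Let $\mathcal A_0$ be the union of the closures of the periodic bounded Fatou domains. Each component $C$ of $\mathcal A_n$ satisfies $g^p(C)\subseteq C$ for some $p$, and \emph{generates} the continuum $\ov{\bigcup_i C^i}$, where $C^i$ is the component of $g^{-ip}(C)$ containing $C$. Let $\mathcal A_{n+1}$ be the union of these continua. The construction becomes stationary at a set $\mathcal A$, and the \emph{maximal Fatou chains} are the components of the sets $g^{-k}(\mathcal A)$, $k\ge0$. (Finitely many steps suffice, but we do not need this: one could continue transfinitely, taking closures of unions.)

By stationarity, each component of $\mathcal A$ is a component of $g^{-1}(\mathcal A)$. So the maximal Fatou chains form a countable family of disjoint continua covering the bounded Fatou domains.

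Call $x,y\in K$ equivalent if $[x,y]$ is thin. This is an equivalence relation, since $[x,z]\subseteq[x,y]\cup[y,z]$. We call its classes \emph{clusters}; compare \cite{DHS,LP}. A cluster is \emph{trivial} if it is a single point.

Say that $L\subseteq K$ is \emph{convex} if it contains the regulated arc between any two of its points, and the closure of each Fatou domain that it meets. A convex set is determined by its intersection with $J$. Clusters are convex. They are also closed. Indeed, if $[x,y]$ is not thin, then neither is $[x,z]$ for some $z\in(x,y)\cap J$, and $[x,z]\subseteq[x,y']$ for all $y'\in K$ near $y$.

\begin{proposition}\label{pro:cluster}
The maximal Fatou chains of $g$ are its nontrivial clusters. If $g$ lies in a primitive component, they are the closures of the bounded Fatou domains.
\end{proposition}

\begin{proof}
First, a connected set $C\subseteq K$ lies in a cluster whenever $g(C)$ does. Otherwise $[x,y]$ is not thin for some $x,y\in C$. Then $(x,y)$ contains a non-thin arc $[x',y']$ with endpoints in $J$ and without critical points of $\hg$. By (R1) we have $x',y'\in C$, and by (R2) the arc $[g(x'),g(y')]$ is not thin, a contradiction.

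Since clusters are closed, it follows by induction that each component of $\mathcal A_n$ lies in a cluster. Hence so does each maximal Fatou chain.

Conversely, a nondegenerate thin arc is covered by the maximal Fatou chains and countably many further points. By Sierpi\'nski's theorem, a continuum has no countable partition into two or more nonempty closed sets. So the arc lies in a single chain. In the primitive case the same argument applies to the closures of the bounded Fatou domains.
\end{proof}

\section{Tails of rational laminations}\label{sec:tail}

\subsection{Stability of the tail}
For any $g\in\CC_d$, a rational ray lands at a point that is eventually mapped to a repelling or parabolic cycle. Conversely, such a point receives a finite nonzero number of rays. They are rational and have the same period, a multiple of the period of the point \cite[\S18]{M1}. We need two more known facts.

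\begin{lemma}\label{lem:known}
Let $g\in\CC_d$.
\begin{enumerate}
\item {\rm(\cite[Expos\'e VIII]{DH}, \cite[Appendix B]{GM})} Let $\theta$ be rational, and suppose that the orbit of $\pi_g(\theta)$ contains no critical or parabolic point. Then for $f\in\CC_d$ near $g$, the point $\pi_f(\theta)$ is the holomorphic continuation of the preperiodic point $\pi_g(\theta)$.
\item {\rm(\cite[Lemma 3.9]{Ki})} The set $\lam(g)$ is closed in $(\Q/\Z)^2$.
\end{enumerate}
\end{lemma}

There are only finitely many critical points and parabolic cycles. So there is a least $N(g)\ge0$ such that the hypothesis of (1) holds for all angles of period greater than $N(g)$. Thus:
\begin{enumerate}
\item[(S)] If $\alpha$ and $\beta$ have periods greater than $N(g)$, then for all $f\in\CC_d$ near $g$ we have $(\alpha,\beta)\in\lam(f)$ if and only if $(\alpha,\beta)\in\lam(g)$.
\end{enumerate}

Let $O$ be a finite union of repelling cycles of $g$. A polynomial near $g$ is \emph{$O$-tame} if each of its critical points tends to an attracting cycle in $\C$ or is eventually mapped to the continuation of $O$. Such a map lies in $\CC_d$ and is subhyperbolic.

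\begin{lemma}\label{lem:const}
{\rm(1)} All maps in the closure of a bounded hyperbolic component have the same tail.

{\rm(2)} Given $g$ and $O$, there is a neighborhood of $g$ with the following property. If a connected subset $\mathscr Z$ of it contains $g$, and all other maps in $\mathscr Z$ are $O$-tame, then all maps in $\mathscr Z$ have the same tail.
\end{lemma}

\begin{proof}
By (S), if $N(f)\le N$ on a connected subset of $\CC_d$, then $\lambda_N(f)$ is constant there. For (1), apply this to $\HH\cup\{g\}$ with $g\in\ov\HH$, noting that $N(f)=0$ on $\HH$.

For (2), choose $N\ge N(g)$ larger than the periods of the rays landing on $O$. For $f\in\CC_d$ near $g$, these rays land on the continuation of $O$. Hence $N(f)\le N$ if $f$ is $O$-tame.
\end{proof}

\subsection{Clusters in terms of angles}
For $f\in\CC_d$ and $\theta,\eta\in\R/\Z$, write $\theta\sim_f\eta$ if, for some $N$, no pair in $\lambda_N(f)$ separates $\theta$ from $\eta$ on the circle. This relation depends only on the tail of $f$. If $\lam(f)\subseteq\lam(g)$, then $\theta\sim_g\eta$ implies $\theta\sim_f\eta$.

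Let $g$ be geometrically finite. By (R1) and Lemma \ref{lem:dich}, points of different clusters are separated by ray pairs of arbitrarily large period. On the other hand, the ray pairs that separate two points of a cluster have uniformly bounded period. A rational ray of large period cannot land at a prescribed point, so
\begin{equation}\label{eq:sim}
\theta\sim_g\eta\iff \pi_g(\theta)\text{ and }\pi_g(\eta)\text{ lie in the same cluster}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $f,g\in\CC_d$ be geometrically finite.
\begin{enumerate}
\item If $f\approx g$ and all critical points of $g$ lie in nontrivial clusters, the same is true for $f$.
\item Suppose that $\theta\sim_g\eta$ implies $\theta\sim_f\eta$. Suppose also that $\theta\sim_g\eta$ whenever $\pi_f(\theta)$ and $\pi_f(\eta)$ lie on the boundary of one bounded Fatou domain. Then $\lambda_N(g)\subseteq\lam(f)$ for some $N$.
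\end{enumerate}
\end{lemma}

\begin{proof}
(1) A critical point $c\in J_f$ receives rays of angles $\theta\ne\eta$ with $\sigma(\theta)=\sigma(\eta)$. The points $\pi_g(\theta)$ and $\pi_g(\eta)$ lie in one cluster, and they are either distinct or critical. So this cluster is nontrivial, and the class of $\theta$ under ${\sim_g}={\sim_f}$ is infinite. As $c$ receives finitely many rays, its cluster is nontrivial.

(2) Choose $N$ so that no ray pair of $g$ of period greater than $N$ separates two points of a cluster. Let $(\alpha,\beta)\in\lambda_N(g)$, and suppose $\pi_f(\alpha)\ne\pi_f(\beta)$. Since $\alpha\sim_f\beta$, the arc $[\pi_f(\alpha),\pi_f(\beta)]$ is thin, so it crosses a Fatou domain $W$ of $f$. Each of the two intervals between $\alpha$ and $\beta$ then contains infinitely many angles of $\pi_f^{-1}(\partial W)$. For $g$, all these angles land in one cluster, and only finitely many land at $\pi_g(\alpha)$. This contradicts the choice of $N$.
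\end{proof}

The next lemma says that finitely many ray pairs suffice to force $\theta\not\sim\eta$. It isolates the strip argument of \cite[Sections 5 and 6]{GZ}.

\begin{lemma}\label{lem:finite}
Let $g$ be geometrically finite, $\theta\not\sim_g\eta$ and $N\ge0$. There is a finite set $\Pi\subseteq\lambda_N(g)$ such that $\theta\not\sim_f\eta$ for every $f\in\CC_d$ with $\Pi\subseteq\lam(f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dich}, the arc $(\pi_g(\theta),\pi_g(\eta))$ contains an edge $e_0$ of some $T_{m_0}$ that $\hg^{m_0}$ maps onto a horseshoe. Use the notation of \eqref{eq:X}, and put $m_2=m_3=m$. Choose periodic points $x\in X\cap e_1$ and $y\in X\cap e_4$ whose rays have different periods, both greater than $N$. For $i=0,2,3$, let $[x_i,y_i]\subseteq e_i$ be the preimage of $[x,y]$ under $\hg^{m_i}$. By Lemma \ref{lem:dense}(2), each of the eight points $x,y,x_i,y_i$ carries exactly one ray pair. Let $\Pi$ be the set of their pairs of angles.

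The angles between the ray pairs at $x$ and $y$ form two disjoint closed intervals $A,B$. Define $A_i,B_i$ likewise for $x_i,y_i$. The closed strip between the ray pairs at $x_i$ and $y_i$ meets $T_{m_i}$ only in $[x_i,y_i]$, so it contains no critical point of $\hg^{m_i}$. By (R2), the map $\hg^{m_i}$ is injective on the part of $K$ in this strip. It is also locally injective there, so $\sigma^{m_i}$ is injective on $A_i\cup B_i$. The images of $A_i$ and $B_i$ are disjoint intervals joining the angles of $x$ to those of $y$, so they are $A$ and $B$. Let $\psi_i:A\cup B\to A_i\cup B_i$ be the inverse map.

Now let $\Pi\subseteq\lam(f)$. The two ray pairs of $f$ at the ends of $A$ and $B$ are disjoint, since their periods differ. Together with two equipotential arcs over $A$ and $B$, they bound a Jordan domain $D$. Define $D_i$ in the same way from $A_i,B_i$ and the preimage equipotential. Then $f^{m_i}:\partial D_i\to\partial D$ is a homeomorphism, and by the argument principle so is $f^{m_i}:\ov{D_i}\to\ov D$. Therefore $\psi_i$ sends each pair of $\lam(f)$ joining $A$ to $B$ to a pair of $\lam(f)$.

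The maps $\psi_2$ and $\psi_3$ act on the set of chords joining $A$ to $B$ as contractions with disjoint images. Hence the fixed chords $\ell_k$ of the maps $\psi_2\circ\psi_3^k$, $k\geq 1$, are distinct. Each $\ell_k$ has periodic endpoints and is the limit of the iterates, under $\psi_2\circ\psi_3^k$, of the chord of $x$. By Lemma \ref{lem:known}(2), it belongs to $\lam(f)$. The pairs $\psi_0(\ell_k)\in\lam(f)$ have unbounded periods and separate $\theta$ from $\eta$.
\end{proof}

\subsection{Primitive centers}
In this subsection $f_0$ is the center of a primitive component. By Proposition \ref{pro:cluster} and \eqref{eq:sim}, each $\Theta_U$ is a class of $\sim_{f_0}$. The following is a variant of \cite[Lemma 4.6]{GZ}.

\begin{lemma}\label{lem:include}
If $g\in\CC_d$ and $\lambda_N(f_0)\subseteq\lam(g)$ for some $N$, then $\lam(f_0)\subseteq\lam(g)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_k$, $k\ge2$, be the angles of a preperiodic point $x\in J_{f_0}$, in cyclic order. Their rays cut the plane into $k$ open sectors. The cluster of $x$ is a point or a closed Jordan domain, so it meets at most one of them.

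Let $(\theta_i,\theta_{i+1})$ correspond to any other sector, and let $\eta$ lie in this interval. No initial segment of $[x,\pi_{f_0}(\eta)]$ is thin. By Lemma \ref{lem:dich}, there are pairs $(\alpha_n,\beta_n)\in\lambda_N(f_0)$ whose landing points tend to $x$ and such that
\[
\theta_i<\alpha_n<\eta<\beta_n<\theta_{i+1}.
\]
Every limit of $\alpha_n$ or $\beta_n$ is an angle of $x$, so $\alpha_n\to\theta_i$ and $\beta_n\to\theta_{i+1}$. Lemma \ref{lem:known}(2) gives $(\theta_i,\theta_{i+1})\in\lam(g)$. This holds for all $i$ but at most one, so the $k$ rays of $g$ land together.
\end{proof}

\begin{proposition}\label{pro:K}
Let $g\in\CC_d$ be geometrically finite with $\lam(f_0)\subseteq\lam(g)$. For a bounded Fatou domain $U$ of $f_0$, the following are equivalent:
\begin{enumerate}
\item $K_{g,U}$ is a maximal Fatou chain of $g$;
\item $K_{g,U}$ has at most countably many cut points;
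\item $\theta\sim_g\eta$ for all $\theta,\eta\in\Theta_U$.
\end{enumerate}
They hold for every $U$ if and only if $g\approx f_0$.
\end{proposition}

\begin{proof}
The set $L=K_{g,U}$ is convex, and $\pi_g(\Theta_U)\subseteq L$ by \eqref{eq:K}. An angle $\eta\notin\Theta_U$ is separated from a given $\theta\in\Theta_U$ by pairs $(\alpha,\beta)\in\lam(f_0)$ of arbitrarily large period. For large period, $R_g(\theta)\subseteq S_g(\alpha,\beta)$ and $\pi_g(\eta)\notin\ov{S_g(\alpha,\beta)}$. Hence
\begin{equation}\label{eq:angles}
\pi_g^{-1}(L)=\Theta_U.
\end{equation}
Since $\Theta_U$ contains rational angles of different periods, $L$ is not a point. By convexity and (R1), its cut points are the points of the sets $(x,y)\cap J$ with $x,y\in L$.

If (1) holds, these arcs are thin by Proposition \ref{pro:cluster}. Then all cut points are eventually mapped into $E$, which gives (2). If (2) holds, these arcs are again thin, and (3) follows from \eqref{eq:sim}. If (3) holds, then $\Theta_U$ is a whole class of $\sim_g$, because $\sim_g$ refines $\sim_{f_0}$. By \eqref{eq:sim} and \eqref{eq:angles}, $L$ has the same intersection with $J_g$ as some cluster. Both sets are convex, so they are equal, and (1) holds.

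If $g\approx f_0$, then ${\sim_g}={\sim_{f_0}}$, and (3) holds for every $U$. The converse is Lemma \ref{lem:compare}(2) with $f=f_0$.
\end{proof}

\section{Dynamical perturbation with constant tail}\label{sec:pert}

This section proves the following approximation theorem.

\begin{theorem}\label{thm:approx}
Let $g\in\CC_d$ be geometrically finite, with all critical points in nontrivial clusters. Then $g$ is a limit of hyperbolic maps $f\in\CC_d$ with $f\approx g$.
\end{theorem}

\subsection{Curves of critical relations}
We mark critical points in the manner of Branner and Hubbard \cite{BH}. For $\xi=(c_1,\dots,c_{d-1},b)$ with $\sum c_i=0$, put
\[
f_\xi(z)=b^d+d\int_0^z\prod_{i=1}^{d-1}(w-c_i)\,dw .
\]
These $\xi$ form a vector space of dimension $d-1$. Every map in $\PP_d$ arises in this way, with any ordering of its critical points. The next lemma is a standard observation; compare \cite{BE}.

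\begin{lemma}\label{lem:curve}
For $1\le i\le d-1$, let $Q_i(\xi)=f_\xi^{n_i}(c_i)-f_\xi^{m_i}(c_{j_i})$, where $n_i\ge1$ and either $0\le m_i<n_i$, or $m_i=n_i$ and $j_i<i$. Then $(Q_1,\dots,Q_{d-1})$ has finite fibers. Consequently, each nonempty fiber of $(Q_2,\dots,Q_{d-1})$ is an algebraic curve, and $Q_1$ is nonconstant on each of its local branches.
\end{lemma}

\begin{proof}
The critical value $v_i=f_\xi(c_i)$ is homogeneous of degree $d$ in $\xi$, and the leading homogeneous part of $f_\xi^n(c_i)$ is $v_i^{d^{n-1}}$. If a fiber were unbounded, the parts of degree $d^{n_i}$ of the $Q_i$ would have a common zero $\xi\ne0$. By induction on $i$, all $v_i$ vanish there. Then $f_\xi$ has a single root, so $f_\xi=z^d$ and $\xi=0$, a contradiction.

Thus the fibers are compact affine algebraic sets, hence finite. A fiber of $(Q_2,\dots,Q_{d-1})$ has dimension at least one at each point, and prescribing $Q_1$ makes it finite.
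\end{proof}

\subsection{Removing parabolic cycles}
The next proposition follows from stronger theorems in \cite{Ha,Ka,CT}. Since only the tail matters here, the classical perturbation of Douady and Shishikura \cite{Do,Sh} is enough.

\begin{proposition}\label{pro:parabolic}
Every geometrically finite $g\in\CC_d$ is a limit of subhyperbolic maps $f\in\CC_d$ with $f\approx g$.
\end{proposition}

\begin{proof}
Let $S$ be the finite union of the parabolic cycles and the orbits of the critical points in $J_g$, these points included. Let $O$ be the union of the repelling cycles in $S$. Choose a polynomial $P$ with $P(z)=0$ and $P'(z)=-g'(z)$ at one point $z$ of each parabolic cycle, and vanishing to order $d$ at the other points of $S$. Take $R$ such that $|g(z)|>3|z|$ for $|z|\ge R$. Let $\chi$ be a smooth function equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$. For small $\epsilon>0$, put
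\[
G_\epsilon=g+\epsilon\chi P .
\]
The critical points of $g$ in $J_g$ keep their multiplicities and their orbits. Those in attracting basins are still attracted. The multiplier of each parabolic cycle is multiplied by $1-\epsilon$.

We check that the critical points in parabolic basins are attracted too. In a suitable linear coordinate at a parabolic point, some iterate $\zeta\mapsto\zeta'$ of $G_\epsilon$ satisfies
\[
\log(\zeta'/\zeta)=-\delta-\zeta^\nu+O(\tau|\zeta|),\qquad \tau=\delta+|\zeta|^\nu,
\]
where $\delta>0$ is comparable to $\epsilon$ and the error is uniform in $\epsilon$. Let
\[
\Sigma=\{\zeta\ne0:\ |\arg\zeta^\nu|+C|\zeta|<1\},
\]
with $C$ large. Taking real and imaginary parts, we find for $\zeta\in\Sigma$ that
\[
|\zeta'|\le(1-\tau/4)|\zeta|,\qquad |\arg(\zeta')^\nu|\le|\arg\zeta^\nu|+C_0\tau|\zeta|,
\]
with $C_0$ independent of $C$ and $\epsilon$. So for $C\ge4C_0$ the set $\Sigma$ is forward invariant, and its orbits tend to $0$. A critical orbit of $g$ in the parabolic basin enters the open set $\Sigma$, and this persists for small $\epsilon$.

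The map $G_\epsilon$ is quasiregular with dilatation $1+O(\epsilon)$. It is holomorphic outside the annulus $R\le|z|\le2R$, which an orbit visits at most once. Pulling back the standard structure from $|z|>2R$ gives an invariant Beltrami coefficient $\mu_\epsilon=O(\epsilon)$, set equal to zero at points with bounded orbit. Let $\phi_\epsilon(z)=z+O(1/z)$ integrate it. Then $f_\epsilon=\phi_\epsilon\circ G_\epsilon\circ\phi_\epsilon^{-1}$ lies in $\PP_d$, is $O$-tame, and tends to $g$ as $\epsilon\to0$.

Finally, as $\epsilon\to\epsilon_1>0$, we have $\mu_\epsilon\to\mu_{\epsilon_1}$ at every point that escapes or is attracted under $G_{\epsilon_1}$. The other points form a quasiconformal image of a subhyperbolic Julia set, which has area zero \cite{DH}. So $f_\epsilon$ is continuous in $\epsilon$, and Lemma \ref{lem:const}(2) gives $f_\epsilon\approx g$.
\end{proof}

\subsection{Sliding a critical value}
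In this subsection $g\in\CC_d$ is subhyperbolic and has a critical point $c\in J$ in a nontrivial cluster. We use the notation of Section \ref{sec:chain}. We first find an arc along which a critical value can move.

\begin{lemma}\label{lem:arc}
There are a critical point $c_1\in J$, a compact set $Y\subseteq K$ with $\hg(Y)\subseteq Y$, and an arc $\gamma\subseteq Y$ starting at $g(c_1)$, such that all points of $Y\cap J$ are noncritical and are eventually mapped into $E$.
\end{lemma}

\begin{proof}
Join $c$ to an origin $o$ by a thin arc. Let $Z\subseteq V_\infty$ be the set of points of $[c,o]\cap J$ that are critical or are eventually mapped to a critical point. Its closure is nonempty, compact and countable, so $Z$ has an isolated point $z$.

For large $n$, let $I$ be the edge of $T_n$ leaving $z$ in the direction of $o$. Either $I$ is a radius, or it shrinks to $z$ as $n\to\infty$ by Lemma \ref{lem:dense}(1). So we can fix $n$ with $I\cap Z=\{z\}$.

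Let $c_1=g^k(z)$ be the last critical point in the orbit of $z$, and put $Y=\bigcup_{j>k}\hg^j(I)$. This is a union of edges of $T_n$, so it is compact, and it contains an edge $\gamma$ starting at $g(c_1)$. It contains no critical point in $J$, by the choice of $I$ and $k$. The points of $I\cap J$, and so those of $Y\cap J$, are eventually mapped into $E$ by Lemma \ref{lem:dich}.
\end{proof}

The next proof is the usual one for the persistence of a hyperbolic set, with a cutoff in the Fatou set.

\begin{lemma}\label{lem:motion}
For $f\in\PP_d$ near $g$ there is $h_f\in C(Y,\C)$, depending holomorphically on $f$, such that $h_g=\mathrm{id}$, $f\circ h_f=h_f\circ g$ on $Y\cap J$, and every point of $h_f(Y\setminus J)$ tends to an attracting cycle of $f$ in $\C$.
\end{lemma}

\begin{proof}
Take a compact set $L\subseteq\operatorname{int}K$ containing $\{\hg\ne g\}$, the critical points in $\operatorname{int}K$, and a neighborhood of the attracting cycles. Let $\rho:\C\to[0,1]$ be continuous, equal to $0$ near $L$ and to $1$ outside a compact set $L'\subseteq\operatorname{int}K$. Then $\omega=\rho/g'$ is continuous on $Y$. For $h\in C(Y,\C)$, define
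\[
\Psi(f,h)=\omega\cdot(f\circ h-h\circ\hg)+(1-\rho)\cdot(h-\mathrm{id}).
\]
The map $\Psi$ is holomorphic and $\Psi(g,\mathrm{id})=0$. Its derivative in $h$ at this point is $1-\mathcal L$, where $\mathcal Lu=\omega\cdot(u\circ\hg)$.

The products $\prod_{j<n}\omega(\hg^j(y))$ tend to $0$ for each $y\in Y$. Indeed, for $y\notin J$ they eventually vanish, and for $y\in J$ they equal $1/(g^n)'(y)$ and the orbit ends in a repelling cycle. By compactness of $Y$, it follows that $\|\mathcal L^n\|<1$ for some $n$. So $1-\mathcal L$ is invertible, and the implicit function theorem gives $h_f$ with $\Psi(f,h_f)=0$.

On $Y\setminus L'$ this equation reads $f\circ h_f=h_f\circ g$. For $y\in Y\setminus J$, let $k\ge0$ be the first time with $g^k(y)\in L'$. Then $f^k(h_f(y))=h_f(g^k(y))$ is uniformly close to $L'$. A fixed neighborhood of $L'$ lies in the attracting basins of all $f$ near $g$, which proves the last assertion.
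\end{proof}

We now transfer $\gamma$ to the parameter space, much as Julia sets are transferred in \cite{BuH}.

\begin{proposition}\label{pro:slide}
Arbitrarily close to $g$ there are subhyperbolic maps $f\in\CC_d$ with $f\approx g$ that have fewer critical points in the Julia set, counted with multiplicity.
\end{proposition}

\begin{proof}
Write $g=f_{\xi_0}$, with $c_1$ as in Lemma \ref{lem:arc}. Choose $n>m\ge1$ such that $g^n(c_i)=g^m(c_i)$ for all $c_i\in J$, and put $Q_i(\xi)=f_\xi^n(c_i)-f_\xi^m(c_i)$ for every $i$. Lemma \ref{lem:curve} gives a holomorphic disk $t\mapsto\xi(t)$ with $\xi(0)=\xi_0$, on which $Q_2,\dots,Q_{d-1}$ are constant and $Q_1$ is not. Write $g_t=f_{\xi(t)}$, $h_t=h_{g_t}$ and $v=g(c_1)$, and set
\[
\Phi(t,y)=g_t(c_1(t))-h_t(y),\qquad y\in\gamma .
\]
We have $\Phi(0,v)=0$. If $\Phi(\cdot,v)$ vanished identically, then so would $Q_1=h_t(g^n(c_1))-h_t(g^m(c_1))$. So for small $r$, the only zero of $\Phi(\cdot,v)$ in $|t|\le r$ is $t=0$. Shorten $\gamma$ so that $\Phi(t,y)\ne0$ for $|t|=r$ and $y\in\gamma$.

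Consider the compact set
\[
\Gamma=\{(t,y):\ |t|\le r,\ y\in\gamma,\ \Phi(t,y)=0\}.
\]
Its projection to $\gamma$ is closed, and it is open by Rouch\'e's theorem. So every nonempty open and closed subset of $\Gamma$ projects onto $\gamma$, and contains the only point $(0,v)$ over $v$. Hence $\Gamma$ is connected and projects onto $\gamma$.

Let $O$ be the union of the cycles in $E$. We claim that $g_t$ is $O$-tame for $(t,y)\in\Gamma$, if $r$ is small. If $c_i\notin J$, then $c_i(t)$ is still attracted. If $c_i\in J$ and $i\ge2$, then $g_t^m(c_i(t))$ is a fixed point of $g_t^{n-m}$ near the repelling point $g^m(c_i)\in O$, so it is the continuation of that point. Finally, $g_t(c_1(t))=h_t(y)$ is eventually mapped to the continuation of $O$ if $y\in J$, and is attracted if $y\notin J$.

By Lemma \ref{lem:const}(2), $g_t\approx g$ for all $(t,y)\in\Gamma$. As $\gamma\cap J$ is countable, there is such a point with $y\notin J$. Take $f=g_t$.
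\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Apply Proposition \ref{pro:parabolic} once, and then Proposition \ref{pro:slide} at most $d-1$ times. At each step the critical points lie in nontrivial clusters, by Lemma \ref{lem:compare}(1).
\end{proof}

\section{Reduction to a primitive component}\label{sec:red}

Let $\HH$ be a bounded hyperbolic component with center $f$. Each $f'\in\HH$ is related to $f$ by a homeomorphism $\psi$ of $\C$ that conjugates the two maps on their Julia sets. Let $\mathcal W$ be the set of bounded Fatou domains of $f$ containing critical or postcritical points. Choose B\"ottcher charts $\varphi_W:\ov W\to\ov\D$, in which $f:W\to f(W)$ is $w\mapsto w^{d_W}$. We use the Blaschke model of $\HH$ in the following form.

\begin{theorem}[\cite{Mc}, {\cite[\S5]{M2}}]\label{thm:model}
For $W\in\mathcal W$, let $B_W$ be a Blaschke product of degree $d_W$ fixing $1$. Suppose that the composition of the $B_W$ along each cycle has a fixed point in $\D$. Then there are $f'\in\HH$ and $\psi$ as above, and Riemann maps $\psi(W)\to\D$ sending $\psi(\varphi_W^{-1}(1))$ to $1$, in which $f':\psi(W)\to\psi(f(W))$ is $B_W$.
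\end{theorem}

Let $\kappa(\HH)$ be the number of attracting periodic points in $\C$ of a map in $\HH$. This is the complexity used in \cite{GZ}.

\begin{proposition}\label{pro:reduce}
If $\HH$ is not primitive, it is adjacent to a bounded hyperbolic component $\HH'$ with $\kappa(\HH')<\kappa(\HH)$.
\end{proposition}

The last step of the proof is modeled on the way one finds parameter rays at a parabolic parameter; see \cite{Sc,Ro}.

\begin{proof}
There are four steps.

\medskip
{\bf 1. Choice of a contact point.}
Two bounded Fatou domains of $f$ touch. Apply (R2) to the two radii ending at the common boundary point. It shows that the images of the two domains are again distinct and touch. So some two periodic domains touch.

Call a common boundary point of two periodic bounded Fatou domains a \emph{contact point}. Since $K_f$ is full, the incidence graph of these domains and their contact points is a finite forest. Take a leaf of it. This is a periodic domain $U$ with exactly one contact point $z$, shared with another periodic domain $U'$.

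Let $q$ be the period of $U$ and $p$ that of $z$. The map $f$ preserves the set of contact points, so $f^q(z)=z$ and $p\le q$. If $f^j(U')=U$ with $0<j<q$, then likewise $f^j(z)=z$. Hence
\begin{equation}\label{eq:alt}
p<q,\quad\text{or}\quad U'\text{ is not in the cycle of }U .
\end{equation}
The period of $U'$ may be smaller than $p$; this will not matter.

\medskip
{\bf 2. A boundary map.}
Choose the charts so that $\varphi_U(z)=1$, and let $D\ge2$ be the degree of $f^q$ on $U$. For $0\le s<s_*=(D-1)/(D+1)$, put
\[
B_U(w)=\frac{w^{d_U}+s}{1+sw^{d_U}},\qquad B_W(w)=w^{d_W}\quad\text{for }W\ne U .
\]
The composition along the cycle of $U$ is $B_s(w)=B_U(w)^{D/d_U}$. It maps $[0,1]$ into itself, and
\[
B_s'(1)=D\,\frac{1-s}{1+s}>1 .
\]
So it has a fixed point $x_s\in[0,1)$. Theorem \ref{thm:model} gives a map $f_s\in\HH$, with a domain $U_s$ and a repelling point $z_s$ corresponding to $U$ and $z$.

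By the Schwarz lemma, the hyperbolic distance from $x$ to $B_s(x)$ increases on $[x_s,1)$. Its limit at $1$ is $\log B_s'(1)$, which tends to $0$ as $s\to s_*$. The domains $U_s$ are uniformly bounded. So $f_s^q-\mathrm{id}$ tends to $0$ uniformly on the arc of $\ov{U_s}$ corresponding to $[x_s,1]$.

Choose $s_k\to s_*$ such that $f_{s_k}$ converges to some $g\in\ov\HH$ and these arcs converge in the Hausdorff metric. Their limit is a connected set of fixed points of $g^q$, hence a single point $z_*$. It is a limit both of attracting and of repelling fixed points of $f_{s_k}^q$, so it is indifferent.

\medskip
{\bf 3. A curve through $g$.}
Call a critical point of $f_s$ \emph{free} if its orbit enters $U_s$. All critical points of $f_s$ are origins of the charts, and every origin except that of $U_s$ is mapped to an origin.

For a free critical point $c_i$, let $n_i-1\ge0$ be the first time it enters $U_s$. Number the critical points so that $c_1$ is free, with the least $n_i$ among the free ones. In each of the other attracting cycles select one critical point. For a non-free $c_i$, let $n_i\ge1$ be the first time it hits a selected point $c_{j_i}$. All the maps $f_s$ satisfy the same relations
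\begin{equation}\label{eq:rel}
f_\xi^{n_i}(c_i)=f_\xi^{n_1}(c_1)\quad(c_i\text{ free}),\qquad
f_\xi^{n_i}(c_i)=c_{j_i}\quad(c_i\text{ not free}).
\end{equation}
By Lemma \ref{lem:curve}, with $Q_1=f_\xi(c_1)-c_1$, these relations define an algebraic curve. The pairs $(\xi,w)$ with $\xi$ on this curve and $f_\xi^p(w)=w$ also form a curve.

After passing to a subsequence, the marked pairs $(f_{s_k},z_{s_k})$ converge and lie on one local branch at their limit. Parametrize this branch by $t\mapsto(g_t,z(t))$, so that $(g_0,z(0))=(g,z_*)$ and the pairs $(f_{s_k},z_{s_k})$ correspond to parameters $t_k\to0$. The multiplier $\mu(t)=(g_t^p)'(z(t))$ satisfies $|\mu(0)|=1$ and $|\mu(t_k)|>1$. By the open mapping theorem,
\begin{equation}\label{eq:attr}
0<|\mu(t)|<1\quad\text{for some arbitrarily small }t .
\end{equation}

By \eqref{eq:rel}, the non-free critical points of $g_t$ are eventually mapped to superattracting cycles with at most $\kappa(\HH)-q$ points in total. Call these the \emph{old} cycles. Say that $t$ is \emph{good} if a free critical point of $g_t$ lies in the immediate basin of an old cycle, or of an attracting cycle of period less than $q$.

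It suffices to find arbitrarily small good $t$. Indeed, the free critical orbits merge by \eqref{eq:rel}. So for good $t$ the map $g_t$ is hyperbolic, lies in $\CC_d$, and has fewer than $\kappa(\HH)$ attracting periodic points. Moreover, each of its critical points enters a periodic Fatou domain within $n=\max n_i$ steps. The center of its component therefore satisfies
\[
f_\xi^{\,n+\kappa(\HH)!}(c_i)=f_\xi^{\,n}(c_i)\quad\text{for all }i .
\]
By Lemma \ref{lem:curve} there are finitely many such centers. So $g$ lies in the closure of one of these components, which we take as $\HH'$.

\medskip
{\bf 4. Existence of good parameters.}
If $p<q$, any $t$ as in \eqref{eq:attr} is good. The cycle of $z(t)$ is attracting and is not old, so its immediate basin contains a free critical point.

Otherwise, by \eqref{eq:alt}, the superattracting point of $U'$ continues to a point $u(t)$ of an old cycle. Let $F_t$ be the iterate of $g_t$ whose order is the product of $p$ and the period of $U'$. It fixes $u(t)$ and $z(t)$. On a small punctured disk around $0$, the local degree $\delta\ge2$ of $F_t$ at $u(t)$ is constant. Suppose that this punctured disk contains no good parameter. Choose in it a simply connected domain $\Omega$ containing some $t_k$ and some $t'$ as in \eqref{eq:attr}.

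The B\"ottcher coordinate of $F_t$ at $u(t)$ can be chosen holomorphically in $t\in\Omega$. Normalize it so that, for $t=t_k$, the internal ray of angle $0$ lands at $z(t_k)$. For small $r>0$, let $R_t(r)$ be the point with coordinate $r$. Using the equation
\[
F_t(R_t(r))=R_t(r^\delta),
\]
we extend $R_t$ by lifting, as long as it meets no critical point of $F_t$.

The curve $R_t$ lies in the Fatou domain of $u(t)$, and its points have infinite orbits. If it met a critical point of $F_t$, the immediate basin of an old cycle would contain a critical point of $g_t$ with infinite orbit. That point would be free, and $t$ would be good. Hence $R_t(r)$ is defined for all $r\in(0,1)$ and $t\in\Omega$, and it is holomorphic in $t$.

The functions $t\mapsto R_t(r)$ take values in $K_{g_t}$, so they are uniformly bounded. The landing of a fixed ray at a repelling point is stable, for internal rays just as in Lemma \ref{lem:known}(1). So $R_t(r)\to z(t)$ as $r\to1$, for $t$ near $t_k$. By Vitali's theorem this holds on all of $\Omega$. Thus $z(t')$ lies in the closure of the Fatou domain of $u(t')$. This is impossible, because $z(t')$ is an attracting fixed point of $F_{t'}$ different from $u(t')$.
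\end{proof}

\section{Geometrically finite maps in molecules}\label{sec:proof}

We need one more known result: two postcritically finite maps in $\CC_d$ with the same rational lamination are equal \cite{Po}; see also \cite[\S1.1]{IK}.

\begin{proposition}\label{pro:hyp}
A molecule $\MM$ contains exactly one primitive component. If $f_0$ is its center, then a hyperbolic map $f\in\CC_d$ lies in $\MM$ if and only if $f\approx f_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{pro:reduce} and induction on $\kappa$, every bounded hyperbolic component is joined to a primitive one by finitely many adjacencies. By Lemma \ref{lem:const}(1), adjacency preserves the tail. If two primitive centers have the same tail, their rational laminations are equal by Lemma \ref{lem:include}, so they coincide.

Thus two components are joined by adjacencies if and only if they have the same tail, and each such class contains exactly one primitive component. Finally, components are open, so a component that meets $\MM$ is one of those used to define $\MM$.
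\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is part of Proposition \ref{pro:hyp}. Let $g\in\MM$, and take hyperbolic maps $g_n\approx f_0$ converging to $g$. Lemma \ref{lem:include} gives $\lam(f_0)\subseteq\lam(g_n)$ for all $n$. By (S), we get $\lambda_{N(g)}(f_0)\subseteq\lam(g)$. A second use of Lemma \ref{lem:include} gives $\lam(f_0)\subseteq\lam(g)$.

Next, let $f$ be any geometrically finite map with $\lam(f)\subseteq\lam(g)$. We claim that
\begin{equation}\label{eq:key}
\theta\sim_{f_0}\eta\ \Longrightarrow\ \theta\sim_f\eta .
\end{equation}
Suppose that $\theta\not\sim_f\eta$, and take the finite set $\Pi\subseteq\lambda_{N(g)}(f)\subseteq\lambda_{N(g)}(g)$ given by Lemma \ref{lem:finite}. By (S), $\Pi\subseteq\lam(g_n)$ for large $n$. Hence $\theta\not\sim_{g_n}\eta$, and so $\theta\not\sim_{f_0}\eta$.

If $g\in\MM$ is geometrically finite, apply \eqref{eq:key} with $f=g$. It gives condition (3) of Proposition \ref{pro:K} for every $U$. So $g$ satisfies conditions (1) and (2) of the theorem.

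Conversely, let $g$ be geometrically finite and satisfy (1) and (2). Then $g\approx f_0$ by Proposition \ref{pro:K}. The critical points of $f_0$ lie in nontrivial clusters, so those of $g$ do too, by Lemma \ref{lem:compare}(1). By Theorem \ref{thm:approx}, $g$ is a limit of hyperbolic maps with the tail of $f_0$. These belong to $\MM$ by Proposition \ref{pro:hyp}, and hence so does $g$.

The assertion about cut points is contained in Proposition \ref{pro:K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
We have just seen that the critical points of a geometrically finite map in a molecule lie in nontrivial clusters, that is, in maximal Fatou chains. Conversely, a map with this property is a limit of hyperbolic maps with a common tail, by Theorem \ref{thm:approx}. These lie in one molecule by Proposition \ref{pro:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $g$ lie in two molecules, with primitive centers $f_0$ and $f_1$. By Theorem A, $\lam(g)$ contains both $\lam(f_0)$ and $\lam(f_1)$. Applying \eqref{eq:key} in each molecule, we get ${\sim_{f_0}}={\sim_{f_1}}$. Lemma \ref{lem:compare}(2), used in both directions, gives $f_0\approx f_1$. By Proposition \ref{pro:hyp} the two molecules contain the same hyperbolic maps, so they are equal.
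\end{proof}

\end{document}
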